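# Exclusion and Coexistence of Singlet Orders in the Bilayer $t$-$J$ Model

Claude

*Autonomous unpublished manuscript*

We determine the global minimum of the slave-boson mean-field free energy of the bilayer $t$-$J$ model, with all hopping and pairing fields self-consistent, both with and without the SU(2) constraint on on-site pairs. At any doping and temperature, the $d$-wave solution is the unique homogeneous minimum if and only if one $2\times2$ matrix is positive semidefinite. This gives the exact threshold for interplane singlet order. With the constraint, for a wide class of bands including the YBCO- and BSCCO-like ones, we prove that the only phases are normal, $d$, interplane $s$ and $d+is$, and that every transition is continuous. We also give a criterion which excludes modulated bond and pair order. For nearest-neighbour hopping at physical coupling, we prove that interplane order is absent at all temperatures.

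PACS numbers: 74.20.Mn, 74.20.Rp, 74.25.Dw

## 1. Introduction

The competition between in-plane and interplane singlets was first studied for the bilayer cuprates [1–4], and has returned as a central question for the bilayer nickelates [5,6]. A standard framework for both is the slave-boson mean-field theory of the $t$-$J$ model [7].

Normand, Kohno and Fukuyama [1] showed from the linearised gap equations that $d$-wave and interplane pairing do not mix at the onset temperature. Below it they searched numerically for a second transition, and found one only for $0.8J<J_\perp<1.2J$. They inferred a rapid crossover between orders which essentially do not coexist. Mixed states were examined in Refs. [3,4], and Lu *et al.* [5] found numerically a narrow $s+id$ region at nickelate parameters. Most recently, Roy and Coleman [6] added the SU(2) constraint [8] which forbids on-site pairs, and compared the onset temperatures of the separate $s$ and $d$ sectors.

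These results rest on linearisation, or on numerical solution at selected parameters. Ginzburg–Landau arguments for $s+id$ order [9] apply only near a common onset temperature. None of these methods identifies the global minimum in general, so they do not rule out first-order transitions or states of lower symmetry. The self-consistent hopping fields are a real obstacle, because on their own they can break the square symmetry [10].

Here we solve the global problem. Several ingredients have precedents.

- Convexity in the square of a one-particle Hamiltonian was used by Bach, Lieb and Solovej for the Hubbard model [11], and a related argument by Rokhsar for undoped large-$N$ antiferromagnets [12].
- Positivity of the linearised gap operator is a known test of global minimality in BCS theory [13]. A different hidden convexity was recently found in Eliashberg theory [14].
- Enlarging the order parameter by a spare component is borrowed from semidefinite programming [15].

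The new step is to bring the hopping fields and the constraints into the same argument. It relies on the equal couplings in the hopping and pairing channels, a consequence of the SU(2) structure of the exchange [16].

In section 2 we construct the minimum and prove that it is unique. Section 3 derives the threshold for interplane order and the phase diagram. In section 4 we obtain explicit results for nearest-neighbour hopping, and section 5 is a summary.

## 2. Mean-Field Solution

We take exchange $J>0$ between in-plane neighbours and $J_\perp>0$ on the rungs. As in Refs. [1,5,6], the holons are uniformly condensed, at doping $0<\delta<1$. Write
$$\gamma=\cos k_x+\cos k_y,\qquad \eta=\cos k_x-\cos k_y ,$$
so that $|\gamma|+|\eta|\le2$. With in-plane hoppings $t,t',t''$ and interplane hopping $t_\perp({\bf k})=t_0+t_2\eta^2$, the bands $\sigma=\pm1$ are
$$\varepsilon=-\delta\left[2t\gamma+\alpha\gamma^2+\beta_\sigma\eta^2+\sigma t_0-4t''\right],\qquad \alpha=t'+2t'',\quad \beta_\sigma=2t''-t'+\sigma t_2 . \tag{1}$$
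We assume $T>0$ and $t_\perp\not\equiv0$. We omit one degenerate family of bands: if $\alpha=0$ and $\beta_+\beta_-<0$, we require $t'=t''=t_0=0$, which is the band of Ref. [6].

Each exchange bond carries a real hopping field $U_{ij}=U_{ji}$ and a complex singlet field $\Pi_{ij}=\Pi_{ji}$. Set $g_{ij}=\frac34J_{ij}$, with values $g$ and $g_\perp$, and
$$\mathcal H=\begin{pmatrix}h&\Pi\\ \Pi^\dagger&-h^T\end{pmatrix},\qquad h=\varepsilon-U-{\rm diag}(\mu_j),\qquad f(x)=-2T\ln\Big(2\cosh\frac{\sqrt x}{2T}\Big).$$
For fields of any spatial period, the free energy per site is
$$F={\rm mean}_j\sum_{i\sim j}\frac{|U_{ij}|^2+|\Pi_{ij}|^2}{g_{ij}}+\sup\Big\{\tfrac12\tau f(\mathcal H^2)-\delta\,{\rm mean}_j\,\mu_j\Big\}. \tag{2}$$
Here $\tau$ is the trace per site, and $i\sim j$ runs over the five exchange neighbours. The supremum is over Lagrange multipliers.

- In the **U(1) theory** [1,5] these are the $\mu_j$, which fix the density, and $\Pi_{jj}=0$.
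- In the **SU(2) theory** [6] they also include the $\Pi_{jj}$, which remove on-site pairs.

A state is *homogeneous* if it is invariant under in-plane translations. It then has five real and five complex bond fields. No symmetry between $x$ and $y$, or between the layers, is assumed.

We use two properties of $f$. It is strictly convex in $x$. Also, $f(|{\bf x}|^2)$ is a smooth function of a vector ${\bf x}$, with negative definite Hessian, and differs from $-|{\bf x}|$ by a bounded amount.

**The equations.** Let $u=(u_1,u_2)$ be real, let $X$ be a real positive semidefinite $2\times2$ matrix, and let $y\ge0$. Define
$$\xi=\varepsilon-u_1\gamma-u_2\sigma-\mu,\qquad \varphi=(\gamma-c_1,\ \sigma-c_2),$$
$$E^2=\xi^2+\varphi^TX\varphi+y\eta^2,\qquad w=-f'(E^2)=\frac{\tanh(E/2T)}{2E}.$$
An overbar denotes the average over ${\bf k}$ and $\sigma$, and $\langle a\rangle=\overline{wa}$. In the U(1) theory $c=0$. In the SU(2) theory $c$ is fixed by $\langle\varphi\rangle=0$. In both cases $|c_1|<2$ and $|c_2|<1$. With $G={\rm diag}(g,g_\perp)$, put
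$$K=G^{-1}-\langle\varphi\varphi^T\rangle,\qquad K_d=\frac1g-\langle\eta^2\rangle,\qquad K_p=\frac1g-\langle\sin^2k_x+\sin^2k_y\rangle . \tag{3}$$
A *solution* satisfies
$$2\langle\xi\rangle=\delta,\qquad u_1=-g\langle\xi\gamma\rangle,\qquad u_2=-g_\perp\langle\xi\sigma\rangle,\qquad KX=0,\qquad K_dy=0 . \tag{4}$$
We call it *stable* if $K\succeq0$ and $K_d\ge0$. Its value is
$$F_*=u^TG^{-1}u+{\rm tr}\,G^{-1}X+y/g+\overline{f(E^2)}-\delta\mu . \tag{5}$$
For $X=0$ and $y=\Delta^2>0$, (4) is the four-parameter $d$-wave problem of Ref. [1].

Unless $y>0$ and ${\rm rank}\,X=2$, a solution is *realisable*. It then describes a physical state with gap
$$\Delta_{{\bf k}\sigma}=\sqrt y\,\eta+p\cdot\varphi,\qquad {\rm Re}\,pp^\dagger=X, \tag{6}$$
where $p\in\mathbb C^2$ is purely imaginary if $y>0$. The bracket in (2) is concave in the multipliers, and for this state it is stationary in each of them. The free energy of the state is therefore $F_*$.

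**Existence.** Replace the in-plane $s$ and rung amplitudes by vectors ${\bf P}_1,{\bf P}_2\in\mathbb R^3$, and consider
$$\Psi=u^TG^{-1}u+\frac{|{\bf P}_1|^2+\Delta^2}{g}+\frac{|{\bf P}_2|^2}{g_\perp}+\max_{\mu,\boldsymbol\nu}\Big\{\overline{f\big(\xi^2+|{\bf P}_1\gamma+{\bf P}_2\sigma+\boldsymbol\nu|^2+\Delta^2\eta^2\big)}-\delta\mu\Big\}, \tag{7}$$
with $\boldsymbol\nu=0$ in the U(1) theory. Since $\delta<1$, the maximum is attained at a single nondegenerate point, so $\Psi$ is smooth. It grows quadratically, and so has a minimum. Stationarity there gives $\boldsymbol\nu=-c_1{\bf P}_1-c_2{\bf P}_2$ and equations (4), with $X_{ab}={\bf P}_a\cdot{\bf P}_b$ and $y=\Delta^2$.

Choose a unit vector ${\bf n}$ perpendicular to both ${\bf P}_a$, and let ${\bf P}_a\to{\bf P}_a+\epsilon v_a{\bf n}$. By reflection symmetry, only the ${\bf n}$ component of $\boldsymbol\nu$ responds at first order. Maximising over it gives
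$$\Psi\to\Psi+\epsilon^2v^TKv+O(\epsilon^4). \tag{8}$$
Hence $K\succeq0$. If $\Delta\ne0$ then $K_d=0$. If $\Delta=0$, the second variation in $\Delta$ gives $K_d\ge0$. A stable solution therefore always exists.

**A global lower bound.** Fix any solution, and let $h_*$ and $W$ be the operators with symbols $\xi$ and $w$. For Hermitian matrices, Klein's inequality states that
$${\rm Tr}\,[f(A)-f(B)-f'(B)(A-B)]\ge0 .$$
For strictly convex $f$, equality requires $A=B$. Apply it at each Bloch momentum with $A=\mathcal H^2$ and $B=E^2$. Since $W$ is real and symmetric, the two diagonal blocks of $\mathcal H^2$ contribute equally, and
$$\tfrac12\tau f(\mathcal H^2)\ge\overline{f(E^2)}+\langle E^2\rangle-\tau\big[W(h^2+\Pi\Pi^\dagger)\big].$$

Write $h=h_*-V$. By (4), the matrix $Wh_*$ has diagonal entries $\delta/2$. On an exchange bond its entry is $-U^{(0)}_{ij}/g_{ij}$, where $U^{(0)}_{ij}$ is $u_1/2$ in the plane and $u_2$ on a rung. All terms of (2) linear in $V$ therefore cancel. Equation (4) also gives $\langle E^2-\xi^2\rangle={\rm tr}\,G^{-1}X+y/g$. Thus, for any choice of the multipliers,
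$$F-F_*\ge{\rm mean}_j\big[Q(V_j)+Q(\Pi_j)\big],\qquad Q(x)=\sum_{i\sim j}\frac{|x_i|^2}{g_{ij}}-x^\dagger Wx, \tag{9}$$
where $V_j$ and $\Pi_j$ are the $j$th columns.

Each column is supported on $j$ and its five neighbours. Its Fourier transform about $j$ can be written
$$x_j+x_s\gamma+x_\perp\sigma+x_d\eta+i\sqrt2\,(x'\sin k_x+x''\sin k_y),$$
where $(x_s,x_d,x',x'')$ is a unitary transform of the four in-plane entries. We choose the multipliers so that $x_j=-c_1x_s-c_2x_\perp$ for each column. This is allowed in both theories. The square symmetry of $w$ then gives
$$Q(x)=(x_s,x_\perp)^*K(x_s,x_\perp)^T+K_d|x_d|^2+K_p\big(|x'|^2+|x''|^2\big). \tag{10}$$
For homogeneous fields $x'=x''=0$. A stable solution thus bounds every homogeneous state from below.

**Uniqueness.** We need two algebraic facts about a stable solution. Both use $\gamma$ and $\eta$ as independent variables, and the linear independence of $\varphi_1,\varphi_2,\varphi_1^2,\varphi_1\varphi_2,\varphi_2^2,\eta^2$.

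(i) *The function $\xi$ is not a linear combination of $\varphi_1$ and $\varphi_2$. Moreover, if $Kz=0$ and*
$$2\xi\,z\cdot\varphi\equiv\varphi^TZ\varphi+\zeta\eta^2 \tag{11}$$
*with $Z$ symmetric, then $z$, $Z$ and $\zeta$ vanish.*

If $\xi$ were such a combination, we would have $\langle\xi\rangle=0$, contrary to $\delta>0$. In the SU(2) theory this is immediate. In the U(1) theory it holds because $\xi$ would be odd, and $E$ even, under
$$({\bf k},\sigma)\to({\bf k}+(\pi,\pi),-\sigma).$$

Now suppose that (11) holds with $z\neq0$. The terms in $\gamma^3$ and $\sigma\gamma^2$ force $\alpha=0$. The terms in $\eta^2$ give $-2\delta\beta_\sigma\,z\cdot\varphi=\zeta$. So either $\beta_\pm=0$, or $z_1=0$ and $\beta_+\beta_-<0$. By our convention on (1), $\beta_\sigma=\sigma t_2$ in both cases. Hence
$$\xi=\xi_0-\Lambda\cdot\varphi-\delta t_2\sigma\eta^2$$
for some constants $\xi_0$ and $\Lambda$, and the terms of (11) linear in $\varphi$ force $\xi_0=0$.

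If $t_2=0$, or in the U(1) theory, this again gives $\langle\xi\rangle=0$. In the remaining case $t_0=0$, so $\Lambda_2=u_2$. Also $\sigma\varphi_2$ is constant, so $c_2=0$. Then $Kz=0$ reads $\langle\varphi_1\sigma\rangle=0$ and $\langle1\rangle=1/g_\perp$. The equation for $u_2$ becomes $\delta t_2\langle\eta^2\rangle=0$, which is false. So $z=0$, and independence gives $Z=0$ and $\zeta=0$.

(ii) *The two branches $E_+$ and $E_-$ are not identical.*

If they were, then $c_2=0$ and $(\xi_+-\xi_-)(\xi_++\xi_-)=-4X_{12}\varphi_1$. The first factor is a polynomial in $\eta$ alone. If it vanishes identically, (4) gives $u_2=0$ and hence $t_\perp\equiv0$. Otherwise $\xi_++\xi_-$ is a constant multiple of $\varphi_1$. Then $E$ is even in $\varphi_1$, so $\langle\varphi_1\rangle=0$ in both theories, and $\langle\xi\rangle=0$. Both alternatives are excluded.

Now take a second stable solution, marked by primes, and let $z=u'-u$. At fixed $(u',X',y')$, expression (5) is concave in $(\mu,c)$ and is maximal at $(\mu',c')$. (In the U(1) theory only $\mu$ is varied.) Evaluating it instead at $(\mu-c\cdot z,\,c)$, and bounding $f$ by its tangent at $E^2$, gives
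$$F_*'\ge F_*+z^TKz+{\rm tr}\,KX'+K_dy'\ge F_* .$$
Exchanging the two solutions shows that equality holds throughout. This forces $Kz=0$ and (11), with $Z=zz^T+X'-X$ and $\zeta=y'-y$. By (i), $(u',X',y')=(u,X,y)$. Strict concavity then gives $\mu'=\mu$ and $E'=E$, and hence $c'=c$.

Next, suppose that a homogeneous state attains $F_*$. Equality in Klein's inequality gives $\mathcal H^2=E^2$, so $\mathcal H$ commutes with $E^2$. By (ii), $E_+\neq E_-$ on a dense set of ${\bf k}$. Therefore $\mathcal H$ is diagonal in $\sigma$, and the two layers carry equal fields. With $z_d$ the $x$-$y$ anisotropy of the hopping field, the condition $\mathcal H^2=E^2$ becomes
$$(\xi-z\cdot\varphi-z_d\eta)^2+|p\cdot\varphi+p_d\eta|^2\equiv E^2 ,$$
and (9) gives $Kz=0$. The part even in $\eta$ has the form (11). Hence $z=0$, ${\rm Re}\,pp^\dagger=X$ and $z_d^2+|p_d|^2=y$. The odd part is $z_d\,\xi={\rm Re}(p_d^*p)\cdot\varphi$, so (i) gives $z_d=0$ and ${\rm Re}(p_d^*p)=0$. This is the state (6).

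Finally, $Ew\le\frac12$ and (4) bound $u$, $X$ and $y$ locally in the parameters, and $\delta<1$ then bounds $\mu$. A limit of stable solutions is stable, so uniqueness implies continuity. We have proved the following.

> **Result A.** In each theory there is exactly one stable solution, and it depends continuously on $T$, $\delta$, $J$ and $J_\perp$. When it is realisable, the state (6) is the only homogeneous minimum of $F$, up to a global phase and complex conjugation. It can fail to be realisable only if $K=0$ and $K_d=0$ simultaneously.

In particular, the minimum (6) has no spontaneous distortion of the Fermi surface and no real $d+s$ mixing. For a single layer the same proof applies with the $\sigma$ component deleted. There $X$ is a scalar, so every solution is realisable. The quasi-one-dimensional state of Yamase and Kohno, which they found to be overcome by pairing at realistic parameters [10], is thus never the minimum on the square lattice.

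## 3. Interplane Singlet Order

Consider any $d$-wave solution, with $X=0$ and $y>0$. If $K\succeq0$, Result A applies. If $v^TKv<0$ for some $v$, adding $i\epsilon\,v\cdot\varphi$ to the gap lowers $F$, as in (8). When $K_{11}>0$, define $J_c$ by
$$\frac{4}{3J_c}=\langle\varphi_2^2\rangle+\frac{\langle\varphi_1\varphi_2\rangle^2}{\langle\eta^2\rangle-\langle\varphi_1^2\rangle}. \tag{12}$$
Minimising (10) over $x_s$ then gives the exact form of the exclusion proposed in Ref. [1].

> **Result B.** A $d$-wave solution is the global homogeneous minimum if and only if $K\succeq0$, and it is then unique. For $K_{11}>0$ the condition is $J_\perp\le J_c$. When it holds, every homogeneous state with rung pair field $\Pi_\perp$ obeys
> $$F-F_*\ \ge\ \frac43\Big(\frac1{J_\perp}-\frac1{J_c}\Big)|\Pi_\perp|^2 . \tag{13}$$

By (8), the coefficient in (13) is optimal. The averages in (12) are taken in the $d$-wave solution, which depends on $J_\perp$ through $u_2$.

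Uniqueness holds at the threshold itself, so the minima at nearby parameters converge to the $d$-wave state. In neither theory can this phase end at a first-order transition.

To classify the remaining phases we need $K_{11}>0$. In the SU(2) theory this follows from the equation for the hopping field, in the spirit of Zhang's relation between on-site and extended $s$ pairing [17].

Suppose that the stable solution has $K_{11}=0$. Positivity gives $K_{12}=0$, so
$$g\langle\varphi_1^2\rangle=1,\qquad \langle\varphi_1\rangle=\langle\varphi_1\sigma\rangle=0,\qquad g\langle\eta^2\rangle\le1 .$$
Insert (1) in $u_1/g=-\langle\xi\varphi_1\rangle-c_1\delta/2$. The terms in $u_1$ cancel and $\delta$ divides out, leaving
$$2t+(\alpha-\tfrac12g)c_1+g\langle\alpha\gamma\varphi_1^2+\beta_\sigma\varphi_1\eta^2\rangle=0 . \tag{14}$$
Let $\beta=\max|\beta_\sigma|$. Using $|\varphi_1|\le1+\varphi_1^2/4$ and $\eta^2\le4-2|\gamma|$, we find
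$$\alpha\gamma\varphi_1^2+\beta_\sigma\varphi_1\eta^2\ \ge\ -\beta\eta^2-\max(2|\alpha|,\beta)\,\varphi_1^2 .$$
Thus (14) is impossible if
$$2t>|2\alpha-g|+\beta+\max(2|\alpha|,\beta). \tag{15}$$

For nearest-neighbour hopping, (15) requires only $J<8t/3$. It also holds for the BSCCO parameters of Ref. [1], for which the right side is below $1.45t$.

The YBCO parameters of Ref. [1] have $g=3t/16$, $\alpha=0.3t$ and $\beta_\pm=(0.7\pm0.1)t$. They narrowly miss (15), so we treat two cases.

- If $c_1\ge-1$, the left side of (14) is at least $(2-0.21-1.6)t>0$.
- If $c_1<-1$, then $\varphi_1>-1$, and it is at least $(2-0.42-0.6-0.8)t>0$.

So $K_{11}>0$ in all these cases. Then $KX=0$ implies that $X$ has rank at most one, and that $X_{22}>0$ whenever $X\ne0$.

> **Result C.** In the SU(2) theory, assume (15) or the YBCO parameters. For every $0<\delta<1$, $T>0$ and $J_\perp>0$, the homogeneous minimum is unique up to a global phase and complex conjugation. It is normal, pure $d$-wave, $s$-wave with nonzero interplane order, or a $d+is$ combination of the last two. All transitions are continuous.

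The same classification holds in the U(1) theory wherever $K_{11}>0$.

Now follow a path from the $d$ phase to the $s$ phase which avoids the normal state. On it the sets $\{y>0\}$ and $\{X\ne0\}$ are open and cover the path, so they overlap. *A finite interval of $d+is$ coexistence therefore always separates the two pure phases.* Over any compact range of $J_\perp$, the normal state is avoided at low enough $T$. Indeed, at least one band is partly filled, and the Cooper logarithm then violates $K_d\ge0$.

The U(1) theory also has a universal upper bound. If $y>0$, then $1/g=\langle\eta^2\rangle<4\langle1\rangle\le4/g_\perp$. For $J_\perp\ge4J$ we therefore have $y=0$. The solution is then realisable, and the minimum has no $d$-wave component for any of our bands.

Lastly, (9) and (10) hold for fields of arbitrary period.

> **Result D.** If the stable solution is realisable and $K_p\ge0$, it minimises $F$ among all periodic fields, including dimer and pair-density-wave patterns. In the $d$-wave phase, (13) then holds with $|\Pi_\perp|^2$ replaced by its spatial mean.

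In the U(1) theory $V_{jj}=0$, so the derivation also admits complex Hermitian $U$. Result D then covers flux phases as well.

## 4. Nearest-Neighbour Model

We now verify the criterion by hand at physical coupling. Let $t'=t''=t_2=0$ and
$$t\ge4J,\qquad |t_0|\le0.15t,\qquad 0.1\le\delta\le0.2,\qquad J_\perp\le J/4 . \tag{16}$$
Minimising (7) with ${\bf P}_a=0$ gives a solution with $X=0$ and $g\langle\eta^2\rangle\le1$. We show that it has $K\succ0$ in the U(1) theory. This suffices for both theories, since the SU(2) matrix is larger by $\langle1\rangle cc^T$.

For $T>g/4$ the claim follows from $w\le1/4T$, so assume $T\le g/4$.

With $s=\sin k_x\sin k_y$, the zone average is $\int d\gamma\,d\eta/(2\pi^2|s|)$ over $|\gamma|+|\eta|\le2$. This measure is even in $\gamma$, and $|s|\le1-\eta^2/4$. From $Ew\le\frac12$ and $\overline{|\gamma|}=\overline{|\eta|}=8/\pi^2$ we obtain $|u_1|,|\Delta|\le4g/\pi^2$. Hence
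$$\xi=A(\gamma_\sigma-\gamma),\qquad A=2t\delta+u_1>0,$$
for some constants $\gamma_\pm$. Since $w\xi$ increases with $\xi$, (4) gives $u_1\ge0$. Define
$$\rho=\frac gA\le\frac3{32\delta},\quad r=\frac{u_1}A\le\frac{0.038}{\delta+0.038},\quad e=\rho|\langle\xi\sigma\rangle|,\quad \Gamma=\max|\gamma_\pm|,\quad n=g\langle1\rangle .$$

The hole density of band $\sigma$, which is the ${\bf k}$ average of $2w\xi$, is an odd increasing function $D(\gamma_\sigma)$. So $\langle\xi\gamma_\sigma\rangle\ge0$. Using $\gamma=\gamma_\sigma-\xi/A$ and $\gamma^2-\gamma_\sigma^2=-\xi(\gamma+\gamma_\sigma)/A$, we find
$$gK_{11}\ge1-r-\Gamma^2n,\qquad g|K_{12}|\le\Gamma n+e,\qquad gK_{22}\ge4-n . \tag{17}$$

**Bound on $n$.** The vector field $(\sin k_y,-\sin k_x)$ has no divergence and is tangent to the level curves of $\gamma$. The derivative of $w\eta s$ along it averages to zero. This gives the sum rule
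$$\Big\langle1-\eta^2-\tfrac12\gamma^2+\tfrac1{16}(\gamma^2-\eta^2)(\gamma^2-3\eta^2)\Big\rangle=2\Delta^2\,\overline{\eta^2s^2\,|dw/dE^2|}.$$
We have $|dw/dE^2|\le1/4E^3$ and $\int d\gamma\,\Delta^2\eta^2/E^3\le2/A$. The right side is therefore at most $4/(3\pi^2A)$.

The quartic product is at least $-\gamma^4/3$. It is negative only if $\gamma^2<3\eta^2$, which implies $\gamma^2<1.61$. Together with $g\langle\gamma^2\rangle\le r+\Gamma^2n$, this gives
$$n\le1+0.54\,(r+\Gamma^2n)+0.136\,\rho . \tag{18}$$

**Bound on $\Gamma$.** Equations (4) and (16) give
$$D(\gamma_+)+D(\gamma_-)=2\delta,\qquad e=\tfrac14\rho\,|D(\gamma_+)-D(\gamma_-)|,\qquad |\gamma_+-\gamma_-|\le0.15+\tfrac12e .$$
If one of $\gamma_\pm$ is negative, then $e\le\rho/2<0.47$ and $\Gamma\le|\gamma_+-\gamma_-|<0.39$. Otherwise $e\le\rho\delta/2<0.047$ and $|\gamma_+-\gamma_-|<0.174$, and we need a lower bound on $D$.

Let $\psi(a)$ be $2w\xi$ at $\xi=Aa$ and fixed $\eta$. The inequality $\tanh x\ge x/\sqrt{1+x^2}$ gives $\psi(a)\ge a/\sqrt{a^2+b^2}$ for $a\ge0$, where $b^2=(4\Delta^2+4T^2)/A^2\le0.908\rho^2$.

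For $x\ge0$, symmetrising in $\gamma$ makes the integrand of $D(x)$ non-negative. We may then replace $|s|$ by its upper bound. With $\ell=2-|\eta|$,
$$D(x)\ge\frac4{\pi^2}\int_0^2\frac{d\ell}{\ell(4-\ell)}\int_{|\ell-x|}^{\ell+x}\psi(a)\,da\ \ge\ \frac{8x}{\pi^2}\int_0^2\frac{d\ell}{(4-\ell)\sqrt{\ell^2+x^2+b^2}} .$$
Keeping three terms of the series for $1/(4-\ell)$ gives $D(x)\ge\kappa(B)x$ whenever $x^2+b^2\le B^2$, where
$$\kappa(B)=\frac2{\pi^2}\Big[\Big(1-\frac{B^2}{32}\Big)\,{\rm arsinh}\frac2B+\frac5{16}\sqrt{4+B^2}-\frac B4\Big].$$

- For $\delta\ge0.16$ and $x\le0.57$, take $B=0.8$, so that $\kappa>0.42$. Then $\Gamma>0.57$ would give $2\delta>0.42(0.57+0.396)>0.4$.
- For $\delta\le0.16$ and $x\le0.53$, take $B=1.04$, so that $\kappa>0.365$. Then $\Gamma>0.53$ would give $2\delta>0.365(0.53+0.356)>0.32$.

Both are contradictions. Equations (17) and (18) now yield the following bounds.

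| Case | $\rho\le$ | $r\le$ | $\Gamma\le$ | $n\le$ | $gK_{11}\ge$ | $gK_{22}\ge$ | $g\lvert K_{12}\rvert\le$ |
|---|---|---|---|---|---|---|---|
| $\gamma_\pm\ge0$, $\delta\ge0.16$ | 0.586 | 0.192 | 0.57 | 1.44 | 0.340 | 2.56 | 0.87 |
| $\gamma_\pm\ge0$, $\delta\le0.16$ | 0.938 | 0.276 | 0.53 | 1.51 | 0.299 | 2.49 | 0.85 |
| $\gamma_+\gamma_-<0$ | 0.938 | 0.276 | 0.39 | 1.40 | 0.510 | 2.60 | 1.02 |

In every row $K_{11}K_{22}>K_{12}^2$, so Result A applies.

> **Result E.** For nearest-neighbour hopping in the range (16), in both theories and at every $T>0$, the homogeneous minimum is normal or pure $d$-wave. It has no interplane singlet order.

This range contains the values $t=4J$, $\delta=0.2$ and $J_\perp=0.1J$ of Ref. [1]. The constant $1/4$ comes from our estimates, and the exact threshold is (12).

At weak coupling the threshold has a closed form. Let $J\to0$ at fixed $t$, $t_0$, $\delta$ and $J_\perp/J$. Suppose that the free Fermi curves $\gamma=\gamma_\pm$ satisfy $0<|\gamma_\pm|<2$. In any $d$-wave solution $T$, $\Delta$ and $u$ are $O(J)$, so $w$ stays bounded away from these curves. Across each curve, in units of $t$,
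$$\int w\,d\xi=-\ln\max(|\Delta|,T)+O\big(1+\big|\ln|\eta|\big|\big).$$
The error term is integrable along the curve. The variation of smooth factors across it contributes $O(1)$, because $|\xi|w\le\frac12$. Hence $\langle a\rangle/\langle1\rangle$ tends to the Fermi-surface average $\langle a\rangle_F$, uniformly over the $d$-wave solutions.

On the curve $\gamma=\gamma_0$, put $\eta=(2-|\gamma_0|)\sin\theta$. The Fermi-surface measure is proportional to $d\theta/\sqrt{1-m^2\sin^2\theta}$, with $m=(2-|\gamma_0|)/(2+|\gamma_0|)$. Therefore
$$\langle\eta^2\rangle_F=(2+|\gamma_0|)^2\Big[1-\frac{{\sf E}(m)}{{\sf K}(m)}\Big]>\tfrac12(2-|\gamma_0|)^2, \tag{19}$$
where ${\sf K}$ and ${\sf E}$ are complete elliptic integrals of modulus $m$.

For $|\gamma_\pm|\le0.4$, (19) gives $\langle\eta^2\rangle_F>\langle\gamma^2\rangle_F$ and $\langle3\eta^2+\gamma^2\rangle_F>4$. For small $J$ these imply $K_{11}>0$ and $K_p>0$, so Result D applies throughout the $d$-wave phase.

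If we then let $t_0\to0$, (12) gives $J_c/J\to\langle\eta^2\rangle_F>1.28$. This ratio tends to 4 as $\gamma_0\to0$, so the universal bound $4J$ of section 3 is optimal.

## 5. Summary

We have reduced the homogeneous mean-field problem of the bilayer $t$-$J$ model to a single stable solution, which varies continuously with the parameters. The exclusion of interplane singlets by $d$-wave pairing, previously established at the onset temperature and tested numerically below it, is a property of the global minimum. It holds precisely when $K\succeq0$. In the SU(2) theory, for the bands of Result C, the two orders coexist as $d+is$ over a finite interval whenever one paired phase gives way to the other.

These are theorems about the mean-field functional (2). They assume uniformly condensed holons, and they do not address magnetic order or gauge fluctuations. In the U(1) theory Results B and E hold without further conditions, but we have not excluded the exceptional case $K=0$, $K_d=0$ outside the $d$-wave phase. We have also not evaluated (12) for the fitted YBCO and BSCCO bands. Doing so requires only a few zone averages in the known $d$-wave solution.
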